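\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,bm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbf V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\ff}{\mathbf f}
\newcommand{\FF}{\mathbf F}
\newcommand{\ee}{\mathbf e}
\newcommand{\pp}{\mathbf p}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step~#1.}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\title[A short proof of the multilinear ergodic theorem]{A short proof of the multilinear ergodic theorem\\ for polynomials with distinct degrees}
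\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosz, Mirek, Peluse, Wan, and Wright proved that multiple ergodic averages of commuting transformations along polynomials with distinct degrees converge almost everywhere and satisfy maximal and $r$-variational inequalities. We give a short proof of their theorem, for all their exponents and all $r>2$.

The only outside inputs are Weyl's inequality, the large sieve, the variational form of Birkhoff's theorem, and textbook harmonic analysis. The inverse theorem and the Ionescu--Wainger bound that we need are proved in full. The Vinogradov mean value theorem, the method of refinements, Sobolev smoothing, and estimates below $L^1$ are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A brief history}
By a \emph{system} we mean a $\sigma$-finite measure space $X$ with commuting invertible measure-preserving transformations $T_1,\dots,T_k$. Write $T_if=f\circ T_i$ and $[N]=(0,N]\cap\Z$. For $P_1,\dots,P_k\in\Z[\mathrm n]$, functions $\ff=(f_1,\dots,f_k)$, and real $N\ge1$, set
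\[
A_N(\ff)=\E_{n\in[N]}\prod_{i\in[k]}T_i^{P_i(n)}f_i,
\qquad
\tilde A_N(\ff)=\E_{n\in[N]\setminus[N/2]}\prod_{i\in[k]}T_i^{P_i(n)}f_i .
\]
Bergelson \cite[Question~9]{Ber1} asked whether $A_N(\ff)$ converges when the $f_i$ are bounded and $X$ is a probability space. Norm convergence was obtained by Chu, Frantzikinakis, and Host \cite{CFH} for distinct degrees, and by Walsh \cite{W} in general.

\subsection{Pointwise convergence}
Bourgain treated $k=1$ \cite{B3}, and then two linear iterates of one transformation \cite{B4}. Krause, Mirek, and Tao \cite{KMT} treated the iterates $n$ and $P(n)$ of one transformation, where $\deg P\ge2$. The case of distinct degrees was settled by Kosz, Mirek, Peluse, Wan, and Wright \cite{KMPWW}; see also the survey \cite{M}.

Since then, Mirek, Wan, and Wright \cite{MWW} have handled one transformation along the primes. Kosz, Mirek, S{\l}omian, and Zhang \cite{KMSZ} have refined the multiplier theorem of \cite{KMPWW} and used it to shorten the case $k=1$. For general commuting transformations we know of no proof other than that of \cite{KMPWW}.

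\subsection{Statement of the main result}
We give a simpler proof of the main theorem of \cite{KMPWW}.

\begin{theorem}[Kosz--Mirek--Peluse--Wan--Wright]\label{thm:main}
Let $X$ be a system and let $P_1,\dots,P_k\in\Z[\mathrm n]$ have distinct degrees. Let $1<p_1,\dots,p_k<\infty$ satisfy $\frac1p=\sum_i\frac1{p_i}\le1$, and let $f_i\in L^{p_i}(X)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Mean ergodic theorem)} $A_N(\ff)$ converges in $L^p(X)$ as $N\to\infty$.
\item \textup{(Pointwise ergodic theorem)} $A_N(\ff)$ converges almost everywhere.
\item \textup{(Maximal ergodic theorem)} $\|\sup_N|A_N(\ff)|\|_p\lesssim\prod_i\|f_i\|_{p_i}$.
\item \textup{(Variational ergodic theorem)} Let $r>2$ and $\lambda>1$. If $\D\subset[1,\infty)$ is $\lambda$-lacunary, meaning that the ratios of consecutive elements are at least $\lambda$, then
\begin{equation}\label{eq:main}
\|\V^r(A_N(\ff):N\in\D)\|_p\lesssim\prod_{i\in[k]}\|f_i\|_{p_i}.
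\end{equation}
\end{enumerate}
The constants depend only on the polynomials, the exponents, $r$, and $\lambda$. All four statements also hold for $\tilde A_N$.
\end{theorem}

The norm $\V^r$ is defined in Section~\ref{sec:not}.

\subsection{Reduction to the integer shift system}
Call $(p_1,\dots,p_k)\in(1,\infty)^k$ a \emph{H\"older tuple} if $\sum_i1/p_i=1$. The \emph{integer shift system} is $\Z^k$ with counting measure and $T_ix=x+\ee_i$, where $\ee_1,\dots,\ee_k$ is the standard basis.

\begin{theorem}\label{thm:shift}
Suppose that $k\ge2$ and that the degrees $d_i=\deg P_i$ satisfy $1\le d_1<\dots<d_k$. Then \eqref{eq:main} holds on the integer shift system, with $p=1$, for all H\"older tuples and all finite $\lambda$-lacunary sets $\D\subset\Z_+$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:shift}]
Calder\'on's transference principle \cite{Cal} extends Theorem~\ref{thm:shift} to every system: apply it to $m\mapsto f_i(T_1^{m_1}\cdots T_k^{m_k}x)$ cut off to a large box, integrate in $x$, and use H\"older's inequality.

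A constant polynomial contributes a factor independent of $N$, which H\"older's inequality removes. If $p>1$, adjoin $T_{k+1}=\Id$, a polynomial $P_{k+1}$ of larger degree, and $f_{k+1}\in L^{p'}(X)$. The new average is $f_{k+1}A_N(\ff)$, so \eqref{eq:main} follows from the case $p=1$ by duality. Next, $A_N=A_{\lfloor N\rfloor}$, and the integer parts of a $\lambda$-lacunary set are $\sqrt\lambda$-lacunary after the first $O_\lambda(1)$ terms. Monotone convergence now gives (iv).

For (ii) and (iii) we may take $f_i\ge0$, so that $\lfloor N\rfloor A_N(\ff)$ is nondecreasing in $N$. Then (iii) follows from (iv) for the powers of two. By (iv), the averages converge almost everywhere along $(2^{n/m})_n$ for each $m\in\Z_+$. The limits agree because each of these sequences contains the powers of two, and monotonicity gives (ii) as $m\to\infty$. Dominated convergence gives (i). Finally, for $N\ge2$,
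\[
\tilde A_N(\ff)=2A_N(\ff)-A_{N/2}(\ff)+O\big(N^{-1}\sup\nolimits_M|A_M(\ff)|\big),
\]
which transfers all four statements to $\tilde A_N$.
\end{proof}

\subsection{The multilinear circle method}
We keep the plan of \cite{KMT,KMPWW}. An inverse theorem yields a multilinear Weyl inequality, which disposes of the minor arcs and also supplies decay on the major arcs. The savings, and the ideas that we borrow, are as follows.

\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item \emph{Ionescu--Wainger theory.} In \cite{KMPWW} the theorem of \cite{IW} is extended to canonical fractions by partitioning the denominators and using superorthogonality, and a variational version is then derived. We need only a scalar $L^p$ form of the large sieve. It follows from a Rosenthal-type inequality proved by Taylor's formula and tensorization. That inequality is a variant of the global hypercontractivity of \cite{KLLM,KLM}, which Green and Sawhney \cite{GS} applied to Fourier coefficients at rationals. Lifting to an extra arithmetic variable follows Tao \cite{T}, and the closing $L^2$--$L^\infty$ interpolation is as in \cite{IW,KMPWW}.

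\item \emph{The inverse theorem.} The ingredients are Bergelson's PET induction \cite{Ber0}, with a distinguished function as in \cite{CFH}; concatenation \cite{TZ,PP,P2}, through a lemma of Kuca \cite{Ku}; and the degree lowering of Peluse and Prendiville \cite{P1,PP,P2}, with variable frequencies as in \cite{KMPWW}. We work on a finite group and take box norms along arbitrary probability measures. This gives a short substitute for the general results of \cite{KKL} quoted in \cite{KMPWW}. We also allow any subset of the functions to be replaced by phases. This removes the passage to subprogressions, the uniformity in the coefficients, and the auxiliary random phases of \cite{KMPWW}.

\item \emph{$L^p$-improving and the Weyl inequality.} Mixed norms reduce the multilinear improving inequality to a linear one, and the latter follows from the classical Weyl inequality. This replaces refinements and the Vinogradov mean value theorem. A truncation replaces the Hahn--Banach decomposition. The target space is always $L^1$, so no quasi-Banach estimate is needed.

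\item \emph{Major arcs.} One lemma extends a fixed multilinear operator to sequences of bounded variation. It does the work of both the variational Ionescu--Wainger theorem and the norm interchanging argument of \cite{KMPWW}. As there, it is applied on boxes of polynomial size. It combines a selection of times, in the spirit of the entropy argument of \cite{B3}, with a multilinear Rademacher--Menshov inequality as in \cite{KMT,MWW}. For high frequencies we pull out the slowly varying factors, as in \cite{KMPWW} (see also \cite{BK}). We then apply the discrete Weyl inequality with some $T_i$ equal to the identity, so no theory over the reals is required.
\end{enumerate}

The auxiliary results of \cite{KMPWW} that are bypassed here, such as Sobolev smoothing, are not reproved.

\section{Notation and useful tools}\label{sec:not}

\subsection{Basic notation}
From now on $k\ge2$ and $\mathcal P=(P_1,\dots,P_k)$ are as in Theorem~\ref{thm:shift}. Constants $c,C>0$ and implied constants may depend on $\mathcal P$, $\lambda$, $\eps$, and the Lebesgue and variation exponents. An estimate containing $\eps$ is asserted for every $\eps>0$.

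We write $e(t)=e^{2\pi it}$, $\|t\|=\operatorname{dist}(t,\Z)$, and $\mathcal C$ for complex conjugation. A function is $1$-bounded if its modulus is at most $1$. On a finite set, $L^p$ refers to the uniform probability measure and $\ell^p$ to counting measure. For $R>0$, let $\cR_{\le R}\subset\mathbb Q/\Z$ be the set of reduced fractions with denominator at most $R$. It is $R^{-2}$-separated and has at most $R^2$ elements.

\subsection{Variational norms}
For a scalar sequence $a=(a_N)$ put
\[
\V^r(a)=\sup_N|a_N|+\sup_{N_0<\dots<N_J}\Big(\sum_{j\in[J]}|a_{N_j}-a_{N_{j-1}}|^r\Big)^{1/r}.
\]
We have $\V^r(a)\lesssim\sum_N|a_N|$ and, for $\rho<r$,
\begin{equation}\label{eq:V}
\V^r(ab)\lesssim\V^r(a)\V^r(b),\qquad
\V^r(a)\lesssim\V^\rho(a)^{\rho/r}\sup_N|a_N|^{1-\rho/r}.
\end{equation}

\subsection{Fej\'er means}
For a kernel or a measure $\kappa$ write $\hat\kappa(\xi)=\sum_m\kappa(m)e(m\xi)$. For $L\ge1$, let $\varphi_L$ be the law of $m-m'$, where $m,m'$ are independent and uniform in $[L]$. It is supported in $[-L,L]$, and
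\begin{equation}\label{eq:fejer}
\begin{gathered}
|\varphi_L(m+y)-\varphi_L(m)|\lesssim|y|L^{-2},\qquad
\|\varphi_L(\cdot+y)-\varphi_L\|_{\ell^1}\lesssim|y|L^{-1},\\
|1-\hat\varphi_L(\xi)|\lesssim L\|\xi\|,\qquad
|\hat\varphi_L(\xi)|\lesssim(L\|\xi\|)^{-2}.
\end{gathered}
\end{equation}
On any system define
\[
\sigma^i_L=\sum_m\varphi_L(m)T_i^m,\qquad
\Pi^i_{R,L}=\sum_{\theta\in\cR_{\le R}}\sum_m\varphi_L(m)e(-\theta m)T_i^m .
\]
The operator $\Pi^i_{R,L}$ has multiplier $\sum_\theta\hat\varphi_L(\xi-\theta)$ and serves as the projection to the major arcs. On $\Z^k$, with $\chi^i_\theta(x)=e(\theta x_i)$, we have $\Pi^i_{R,L}f=\sum_\theta\chi^i_\theta\,\sigma^i_L(\chi^i_{-\theta}f)$.

\subsection{Quoted results}
We use the Hardy--Littlewood, Hausdorff--Young, and Khinchine inequalities, and linear and multilinear Riesz--Thorin interpolation; see \cite{Gra}. We also use the following four results.

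\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item\label{Weyl} \emph{Weyl's inequality} \cite[Proposition~4.3]{GT}. Let $N\ge1$ and $0<\eta\le\frac12$, and suppose that $|\E_{n\in[N]}e(\sum_{j=0}^d\alpha_jn^j)|\ge\eta$. Then some $q\in[\eta^{-C}]$ satisfies $\|q\alpha_j\|\le\eta^{-C}N^{-j}$ for all $j\in[d]$, where $C=C(d)$.

\item\label{LS} \emph{The large sieve} \cite[Chapter~7]{IK}. For an interval $I\subset\Z$, the matrix $(e(n\theta))_{n\in I,\,\theta\in\cR_{\le R}}$ has $\ell^2$ operator norm at most $(\#I+R^2)^{1/2}$.

\item\label{JKRW} \emph{The variational Birkhoff theorem} \cite{JKRW}. For $1<p<\infty$ and $\rho>2$,
\[
\|\V^\rho(\E_{m\in[M]}f(\cdot+m):M\in\Z_+)\|_{\ell^p(\Z)}\lesssim\|f\|_{\ell^p(\Z)}.
\]

\item\label{CZ} \emph{The Calder\'on--Zygmund theorem on $\Z$.} If $\kappa$ is finitely supported, $|\hat\kappa|\le A$, and $\sum_{|x|>2|y|}|\kappa(x-y)-\kappa(x)|\le A$ for all $y$, then convolution with $\kappa$ has norm $O_p(A)$ on $\ell^p(\Z)$ for $1<p<\infty$.
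\end{enumerate}

\section{Ionescu--Wainger bounds from the large sieve}\label{sec:IW}

Let $R\ge1$ and $Y=\Z/Q\Z$, where $Q$ is any common multiple of the elements of $[R]$. For a function $f$ on an interval $I\subset\Z$ put
\[
c_f(\theta)=\E_{n\in I}f(n)e(-\theta n),\qquad
\mathcal S_If(y)=\sum_{\theta\in\cR_{\le R}}c_f(\theta)e(\theta y),\quad y\in Y.
\]

\begin{theorem}\label{thm:sieve}
For $1<p<\infty$ there is $C_p$ such that, if $I$ is a translate of $[L]$ and $L\ge R^{C_p}$, then $\|\mathcal S_If\|_{L^p(Y)}\lesssim R^\eps\|f\|_{L^p(I)}$.
\end{theorem}

\subsection{An inequality on product spaces}
On a finite product $\prod_\ell Y_\ell$ of finite probability spaces, let $E_\ell$ be the expectation in the coordinate $y_\ell$. Put $D_\ell=\Id-E_\ell$, $D_S=\prod_{\ell\in S}D_\ell$, and $\mathcal N_\gamma=\prod_\ell(E_\ell+\gamma D_\ell)$.

\begin{lemma}\label{lem:ros}
For $2\le p<\infty$ there is $\gamma=\gamma(p)\in(0,1)$ such that every Hilbert space valued $F$ satisfies
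\[
\E\|\mathcal N_\gamma F\|^p\le\sum_S\E_{y_S}\big(\E_{y_{S^c}}\|D_SF\|^2\big)^{p/2},
\]
where $S$ runs over all sets of coordinates.
\end{lemma}

\begin{proof}
Taylor's formula gives
\[
\|a+b\|^p\le\|a\|^p+p\|a\|^{p-2}\operatorname{Re}\langle a,b\rangle+C(\|a\|^{p-2}\|b\|^2+\|b\|^p).
\]
With one coordinate, write $F=a+g$ with $a=\E F$. If $C\gamma^2\le1$, then
\[
\E\|a+\gamma g\|^p\le\|a\|^{p-2}(\|a\|^2+\E\|g\|^2)+\E\|g\|^p\le(\E\|F\|^2)^{p/2}+\E\|g\|^p,
\]
as required. In general, apply this in the first coordinate, and apply the inductive hypothesis in the other coordinates to both resulting terms. In the first term, regard $F$ as taking values in the Hilbert space of $L^2$ functions of $y_1$. In the second, fix $y_1$. These give the sets $S\not\ni1$ and $S\ni1$, respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sieve}}
\step1 Let $p\ge2$ and $L\ge R^3$. Write $Y$ as the product of its $\ell$-primary parts, where $\ell$ runs over primes. Let $\nu(\theta)$ be the number of primes dividing the denominator of $\theta$. The divisor bound gives $C^{\nu(\theta)}\lesssim R^\eps$ on $\cR_{\le R}$. We have
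\[
\mathcal S_If=\mathcal N_\gamma F,\qquad F(y)=\sum_{\theta\in\cR_{\le R}}\gamma^{-\nu(\theta)}c_f(\theta)e(\theta y).
\]
The operator $D_S$ retains the fractions whose denominators are divisible by every prime in $S$. Each such fraction is uniquely $a/u+\theta$, where $a/u$ is reduced, $S$ is the set of prime factors of $u$, and $\theta\in\cR_{\le R/u}$ has denominator coprime to $u$. For such $u$ and $\theta$ put
\[
W_u(y,\theta)=\sum_{a\in[u],\ (a,u)=1}c_f(a/u+\theta)e(ay/u),
\]
and put $W_u(y,\theta)=0$ for all other $\theta$. This function depends only on $y_S$, whereas the $e(\theta y)$ are orthonormal functions of $y_{S^c}$. Hence
\[
\big(\E_{y_{S^c}}|D_SF|^2\big)^{1/2}\lesssim R^\eps\sum_u\|W_u(y,\cdot)\|_{\ell^2},
\]
where $u\le R$ runs over the integers whose set of prime factors is $S$. The number of these is at most $\sum_u(R/u)^\eps\le R^\eps\prod_{\ell\in S}(\ell^\eps-1)^{-1}\lesssim R^\eps$. Lemma~\ref{lem:ros} and H\"older's inequality therefore give
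\[
\|\mathcal S_If\|_p^p\lesssim R^\eps\sum_{u\in[R]}\E_y\|W_u(y,\cdot)\|_{\ell^2}^p .
\]

\step2 We claim that $f\mapsto W$ has norm $O(R^\eps)$ from $L^p(I)$ to $\ell^p_uL^p_y\ell^2_\theta$. By interpolation it suffices to check $p=2$ and $p=\infty$. For $p=2$, the squared norm of $W$ is $\sum_{\theta\in\cR_{\le R}}2^{\nu(\theta)}|c_f(\theta)|^2$, and \ref{LS} applies. For $p=\infty$, the formula for Ramanujan sums gives
\[
W_u(y,\theta)=\sum_{d\mid u}\mu(u/d)\,\frac d{\#I}\sum_{n\in I,\ n\equiv y\ (\mathrm{mod}\ d)}f(n)e(-\theta n),
\]
with $\mu$ the M\"obius function. The fractions $d\theta\in\cR_{\le R}$ are distinct, and $\#I/d\gtrsim R^2$. By \ref{LS}, each of the $O(R^\eps)$ divisors $d$ contributes $O(\|f\|_\infty)$ to the $\ell^2_\theta$ norm. This proves the theorem for $p\ge2$.

\step3 The adjoint of $\mathcal S_I$ sends $F$ to the restriction to $I$ of $H=\mathcal S_{[Q^3]}F$, where $F$ and $H$ are viewed as $Q$-periodic functions on $\Z$. For $m\in\Z_+$, the frequencies of $H^m$ lie in $\cR_{\le R^m}$. If $L\ge R^{2m}$, then \ref{LS} and the case $p=2m$ (with $\lfloor R\rfloor\le Q$ in place of $R$) give
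\[
\|H\|_{L^{2m}(I)}=\|H^m\|_{L^2(I)}^{1/m}\lesssim\|H\|_{L^{2m}(Y)}\lesssim R^\eps\|F\|_{L^{2m}(Y)} .
\]
This is the theorem for $p=(2m)'$, and interpolation gives all $1<p<2$. \qed

\subsection{Lifts and projections}
For functions $f$ on $\Z^k$ and $F$ on $\Z^k\times Y$ define
\begin{align*}
U^i_{R,L}f(x,y)&=\sum_{\theta\in\cR_{\le R}}e(\theta y)\,\E_{m\in[L]}(\chi^i_{-\theta}f)(x+m\ee_i),\\
\Gamma^i_{\theta,L}F(x)&=\chi^i_\theta(x)\,\E_{m\in[L]}\E_{y\in Y}F(x-m\ee_i,y)e(-\theta y).
\end{align*}
Here $\Z^k\times Y$ carries the product of counting measure and the uniform probability measure. Each $\Gamma^i_{\theta,L}$ is a contraction from $L^p$ to $\ell^p$.

\begin{corollary}\label{cor:IW}
Let $1<p<\infty$ and $L\ge R^{\max(C_p,C_{p'})}$. Then $U^i_{R,L}$, $\sum_{\theta\in\cR_{\le R}}\Gamma^i_{\theta,L}$, and $\Pi^i_{R,L}$ have $L^p$ operator norms $O(R^\eps)$. The bound for $\Pi^i_{R,L}$ holds on every system.
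\end{corollary}

\begin{proof}
For $U=U^i_{R,L}$, apply Theorem~\ref{thm:sieve} with $I=x_i+[L]$ and sum the $p$-th powers over $x$. The other two operators are $U^*$ and $U^*U$. The last assertion follows by transference.
\end{proof}

\section{The inverse theorem}\label{sec:inv}

\subsection{Basic definitions and the statement}
Fix $C_0\in4\Z_+$ such that $|P_i(n)|+N^{d_i}\le C_0N^{d_i}/4$ whenever $n\in[N]$ and $i\in[k]$. For $N\in\Z_+$ let
\[
\G_i=\Z/C_0N^{d_i}\Z,\qquad X_N=\G_1\times\dots\times\G_k .
\]
With its uniform probability measure and the coordinate shifts, $X_N$ is a system. When a coordinate $j$ has been singled out, we write $x=(z,y)$ with $y=x_j$, and $\hat f(z,\xi)=\E_yf(z,y)e(-\xi y)$ for $\xi\in\hat\G_j\subset\mathbb R/\Z$.

Call $\xi\in\hat\G_i$ \emph{$K$-major} if $\|q\xi\|\le KN^{-d_i}$ for some $q\in[K]$. There are $O(K^2)$ such frequencies. For $0<\eta\le\frac12$,
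\begin{equation}\label{eq:weyl}
\Big|\E_{n\in[N]}e\Big(\sum_i\xi_iP_i(n)\Big)\Big|\ge\eta
\quad\Longrightarrow\quad\text{every $\xi_i$ is $\eta^{-C}$-major.}
\end{equation}
This follows from \ref{Weyl} by considering the coefficients of $n^{d_k},\dots,n^{d_1}$ in turn, since the degrees are distinct.

\begin{theorem}\label{thm:inv}
There is $C_1\ge1$ with the following property. Let $0<\delta\le\frac12$, $N\ge\delta^{-C_1}$, and $j\in[k]$. If $f_1,\dots,f_k$ are $1$-bounded and $\|A_N(\ff)\|_{L^1(X_N)}\ge\delta$, then $\E_z|\hat f_j(z,\xi)|\ge\delta^{C_1}$ for some $\delta^{-C_1}$-major $\xi\in\hat\G_j$.
\end{theorem}

In this section \emph{large} means at least $\delta^{O(1)}$, and \emph{major} means $\delta^{-O(1)}$-major. The exponents in a conclusion depend only on $\mathcal P$ and on those in the hypothesis, and $N$ is assumed to exceed a sufficiently high power of $1/\delta$. We freely use the fact that a $[0,1]$-valued random variable has large mean if and only if it is large with large probability.

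For $S\subseteq[k]$, an \emph{$S$-form} is an expression
\begin{equation}\label{eq:form}
\Lambda=\E_{x\in X_N}\E_{n\in[N]}f_0(x)\prod_{i\in S}f_i(x+P_i(n)\ee_i)\prod_{i\in[k]\setminus S}e(\xi_i(x)P_i(n)),
\end{equation}
with $1$-bounded functions $f_i$ and arbitrary maps $\xi_i\colon X_N\to\hat\G_i$.

\subsection{Box norms and concatenation}
Let $h_1,\dots,h_s$ be independent random variables, and let each $b_j$ be a $1$-bounded function of $h=(h_1,\dots,h_s)$ that does not depend on $h_j$. Applying the Cauchy--Schwarz inequality $s$ times gives
\begin{equation}\label{eq:box}
\Big|\E_hF(h)\prod_{j\in[s]}b_j(h)\Big|^{2^s}\le\E_{h^0,h^1}\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}F(h^\omega),
\end{equation}
where $h^0,h^1$ are independent copies of $h$ and $h^\omega=(h_1^{\omega_1},\dots,h_s^{\omega_s})$.

Put $\Delta_af(y)=f(y+a)\overline{f(y)}$, and $\Delta_a=\Delta_{a_1}\cdots\Delta_{a_s}$ for a tuple $a$. Let $\bm\mu=(\mu_1,\dots,\mu_s)$, $s\ge1$, be probability measures on a finite cyclic group $\G$. We write $a\sim\bm\mu$ if the $a_j$ are independent and $a_j$ is the difference of two independent samples of $\mu_j$. Define
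\[
\|f\|_{\bm\mu}^{2^s}=\E_{a\sim\bm\mu}\E_{y\in\G}\Delta_af(y).
\]
This is nonnegative and symmetric in the $\mu_j$. If $\bm\lambda$ is another tuple, of length $t$, then
\begin{equation}\label{eq:rec}
\|f\|_{\bm\lambda,\bm\mu}^{2^{s+t}}=\E_{a\sim\bm\lambda}\|\Delta_af\|_{\bm\mu}^{2^s}.
\end{equation}
When every $\mu_j$ is the uniform measure $\mathsf u$, we obtain the Gowers norm $U^s$. For $1$-bounded $f_\omega$ we have the Gowers--Cauchy--Schwarz inequality
\begin{equation}\label{eq:GCS}
\Big|\E_{a\sim\bm\mu}\E_y\prod_{\omega\in\{0,1\}^s}f_\omega(y+\omega\cdot a)\Big|\le\|f_{\bm0}\|_{\bm\mu}.
\end{equation}
Indeed, write $a_j=h_j'-h_j$, shift $y$ by $\sum_jh_j$, and apply \eqref{eq:box} for fixed $y$ and $h'$. Taking some $f_\omega$ equal to $1$ shows that $\|f\|_{\bm\mu}^{2^s}\le\|f\|_{\mathsf u,\bm\mu}$ for $1$-bounded $f$.

\begin{lemma}[Concatenation]\label{lem:concat}
Let $s,J=O(1)$, with $J$ a power of two. Let $\mu_1,\dots,\mu_s$ be random probability measures on $\G$, not necessarily independent, such that
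\begin{equation}\label{eq:spread}
\sum_{\xi\in\hat\G}\big(\E|\hat\mu_j(\xi)|^2\big)^J\le\delta^{-O(1)},\qquad j\in[s].
\end{equation}
If $f$ is $1$-bounded and $\E\|f\|_{\bm\mu}$ is large, then $\|f\|_{U^t}$ is large, where $t=t(s,J)\ge2$.
\end{lemma}

\begin{proof}
\step1 This step is \cite[Lemma~2.2]{Ku}, with measures in place of subgroups. Let $(\bm\lambda,\mu)$ be a random tuple, with $\bm\lambda$ of length $v\ge1$, and let $(\bm\lambda',\mu')$ be an independent copy. Then
\[
\|f\|_{\bm\lambda,\mu}^{2^{v+1}}=\E_y\overline{f(y)}\,\E_{b\sim\mu}f(y+b)D_b(y),\qquad
D_b(y)=\E_{a\sim\bm\lambda}\prod_{\omega\ne\bm0}\mathcal C^{|\omega|}\Delta_bf(y+\omega\cdot a).
\]
Take the expectation and apply the Cauchy--Schwarz inequality in $y$. Then use \eqref{eq:GCS} for $(\bm\lambda,\bm\lambda')$, with the function $1$ at the unused vertices, and finally \eqref{eq:rec}. This gives
\begin{align*}
\big(\E\|f\|_{\bm\lambda,\mu}^{2^{v+1}}\big)^2
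&\le\E\,\E_{b\sim\mu,\,b'\sim\mu'}\E_yf(y+b)\overline{f(y+b')}D_b(y)\overline{D'_{b'}(y)}\\
&\le\E\,\E_{b,b'}\|\Delta_{b-b'}f\|_{\bm\lambda,\bm\lambda'}
\le\E\|f\|_{\bm\lambda,\bm\lambda',\mu*\mu'}^2 .
\end{align*}

\step2 We induct on $s$. Put $\bm\lambda=(\mathsf u,\mu_1,\dots,\mu_{s-1})$, so that $\E\|f\|_{\bm\lambda,\mu_s}$ is large. After $\log_2J$ applications of Step~1,
\[
\E\|f\|_{\bm\lambda^1,\dots,\bm\lambda^J,\nu}\ \text{ is large},\qquad\nu=\mu_s^1*\dots*\mu_s^J,
\]
where the $(\bm\lambda^i,\mu_s^i)$ are independent copies of $(\bm\lambda,\mu_s)$.

The law of $a\sim\nu$ is pointwise at most $\|\hat\nu\|_{\ell^2}^2\,\mathsf u$, and $\E\|\hat\nu\|_{\ell^2}^2$ is the sum in \eqref{eq:spread}. By Markov's inequality we may restrict the expectation to the event $\|\hat\nu\|_{\ell^2}^2\le\delta^{-O(1)}$. Since the terms on the right of \eqref{eq:rec} are nonnegative, $\E\|f\|_{\bm\lambda^1,\dots,\bm\lambda^J,\mathsf u}$ is large. For $s=1$ we are done.

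For $s>1$, single out one of the $J$ copies of $(\mu_1,\dots,\mu_{s-1})$. Condition on the other copies, use \eqref{eq:rec}, and apply the inductive hypothesis to the functions $\Delta_af$. This replaces the chosen copy by boundedly many uniform measures. Doing so $J$ times completes the proof.
\end{proof}

\subsection{Gowers norm control}

\begin{proposition}\label{prop:PET}
If an $S$-form has large modulus and $m=\max S$, then $\E_z\|f_m(z,\cdot)\|_{U^t(\G_m)}$ is large for some $2\le t=O(1)$.
\end{proposition}

\begin{proof}
Write $f=f_m$, $d=d_m$, and $\tau=d_k+1$. Let $1\le H\le N$. The coordinates of all variables $h,h'$ below are independent with law $\varphi_H$. For $1$-bounded $u\colon\Z\to\mathbb C$, van der Corput's inequality reads
\[
|\E_{n\in[N]}u(n)|^2\le\operatorname{Re}\E_h\E_{n\in[N]}\Delta_hu(n)+O(H/N).
\]
Iterating it, for any real polynomial $\pi$ of degree less than $\tau$ we get
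\begin{equation}\label{eq:vdC}
|\E_{n\in[N]}e(\pi(n))u(n)|^{2^\tau}\le\operatorname{Re}\E_{h'\in\Z^\tau}\E_{n\in[N]}\Delta_{h'}u(n)+O(H/N).
\end{equation}

\step1 A \emph{position} is a $k$-tuple $\pp(n,h)$ of integer polynomials, taken modulo terms free of $n$. Its degree and leading term refer to the variable $n$. Call it \emph{good} if its leading term is $c(h)n^a\ee_m$, where $a\ge1$ and $c\ne0$ has total degree exactly $d-a$. Consider quantities
\begin{equation}\label{eq:state}
\E_h\Big|\E_{x\in X_N}\E_{n\in[N]}f(x)\prod_{\pp\in\cF}g_{\pp,h}(x+\pp(n,h),n)\Big|,
\end{equation}
where $\cF$ is a finite set of good positions. Each $g_{\pp,h}(x,n)$ is required to have the form $w(x)e(\pi_x(n))$, with $|w|\le1$ and $\pi_x$ a real polynomial of degree less than $\tau$. This class of functions is closed under products, conjugation, and translations. Shifting $x$ by $-P_m(n)\ee_m$ shows that $|\Lambda|$ has the form \eqref{eq:state}, with no variables $h$. The positions are good because $d_i<d$ for $i\in S\setminus\{m\}$.

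To \emph{eliminate} $\bb\in\cF$, shift $x$ by $-\bb(n)$, apply \eqref{eq:vdC} for each $x$ and $h$, and shift back. The factor at $\bb$ disappears. The factor at each other $\pp\in\cF\cup\{0\}$ is replaced by factors at
\[
\pp_\omega(n)=\pp(n+\omega\cdot h')-\big(\bb(n+\omega\cdot h')-\bb(n)\big),\qquad\omega\in\{0,1\}^\tau .
\]

Suppose that $\bb$ has leading term $c(h)n^a\ee_m$ with $a\ge2$. For $\omega\ne\bm0$ the bracket is good, with leading term $a(\omega\cdot h')c(h)n^{a-1}\ee_m$. It cannot cancel the leading term of $\pp$, which does not involve $h'$. Hence every $\pp_\omega$ is good, except the one with $\pp=0$ and $\omega=\bm0$, which carries $f$. Up to $O(H/N)$, the $2^\tau$-th power of \eqref{eq:state} is therefore bounded by a quantity of the same form. Its family $\cF'$ is nonempty and does not contain $\bb$.

\step2 We show that, by always eliminating a suitable position of maximal degree, we reach a family of linear positions. Let $w_a$ be the number of distinct leading terms of degree $a$ among the differences $\pp-\bb$, where $\pp\in\cF\cup\{0\}$ and $\pp\ne\bb$. Call $(w_d,\dots,w_1)$ the \emph{weight} of $(\cF,\bb)$. Since $(\pp_\omega-\bb)(n)=(\pp-\bb)(n+\omega\cdot h')$, the pair $(\cF',\bb)$ has the same weight.

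Let $\bb$ have maximal degree in $\cF$, and let this degree be at least $2$. No position in $\cF'$ has larger degree. Choose the next position $\bb'\in\cF'$ as follows. If $\deg(\pp-\bb)<\deg\bb$ for some $\pp\in\cF'$, let $\bb'$ minimize $\deg(\bb'-\bb)$. Otherwise let $\bb'$ be any position of maximal degree in $\cF'$.

In both cases $\bb'$ has maximal degree in $\cF'$, and $a=\deg(\bb'-\bb)$ is the minimum of $\deg(\pp-\bb)$ over $\pp\in\cF'\cup\{0\}$. Passing from $\bb$ to $\bb'$ thus lowers $w_a$ by one and preserves $w_{a+1},\dots,w_d$. The weight decreases lexicographically, so the process stops. All the choices depend only on $\mathcal P$ and $S$.

\step3 Now every position is $c(h)n\ee_m$ with $c$ of total degree $d-1$. Eliminating it leaves the other positions unchanged and replaces $f$ by $\Delta_{-c(h)h'}f$, with differences taken in the $m$-th coordinate. Eliminate all the positions in turn, keeping the right side of \eqref{eq:vdC} without absolute values the last time. We obtain
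\[
|\Lambda|^{O(1)}\le\E_z\E_h\|f(z,\cdot)\|_{\mu_{1,h},\dots,\mu_{s,h}}^{2^s}+O(H/N).
\]
Here $s=O(1)$, and $\mu_{j,h}$ is the law in $\G_m$ of $c_j(h)n$ for $n$ uniform in $[H]$, where $c_j$ is a fixed nonzero integer polynomial of degree $d-1$. Choose $H=\delta^{O(1)}N$ so that the error is at most half of the left side.

\step4 By Lemma~\ref{lem:concat}, it remains to verify \eqref{eq:spread}. With $\mathbf h=(h_0,h)$ and $Q(\mathbf h)=h_0c_j(h)$, we have $\E_h|\hat\mu_{j,h}(\xi)|^2=\E_{\mathbf h}e(\xi Q(\mathbf h))$. Suppose that this is at least $\eta\in(0,\frac12]$.

Fix an integer vector $v$ at which the degree $d$ part of $Q$ does not vanish. By \eqref{eq:fejer}, translation by $nv$ changes the law of $\mathbf h$ by $O(n/H)$ in $\ell^1$. Hence, if $c$ is small and $c\eta H\ge1$, some $\mathbf h$ satisfies
\[
|\E_{n\in[c\eta H]}e(\xi Q(\mathbf h+nv))|\ge\eta/2 .
\]
The coefficient of $n^d$ is a fixed nonzero integer multiple of $\xi$. By \ref{Weyl}, $\xi$ is $\eta^{-C}(N/H)^d$-major. If $c\eta H<1$, this conclusion is trivial. So there are $O(\eta^{-2C}(N/H)^{2d})$ such $\xi$, and summing over dyadic $\eta$ gives \eqref{eq:spread} for $J>2C$.
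\end{proof}

\subsection{Degree lowering}
Let $\Lambda$ be an $S$-form of large modulus and let $m\in S$. We say that $m$ can be \emph{removed} if there is an $(S\setminus\{m\})$-form of large modulus with the same $|f_0|$, the same $f_i$ for $i\in S\setminus\{m\}$, and the same $\xi_i$ for $i\notin S$.

Single out the coordinate $m$, and let $\Psi(z,y,n)$ be the integrand of \eqref{eq:form} with the factor $f_m$ omitted. The \emph{dual function} at $m$ is
\[
F(z,y)=\E_{n\in[N]}\Psi(z,y-P_m(n),n).
\]
It is $1$-bounded, and $\Lambda=\E_xF(x)f_m(x)$. We record two consequences.

\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item\label{D1} The form stays large when $f_m$ is replaced by $\overline F$, because $\E|F|^2\ge|\Lambda|^2$.
\item\label{D2} If $\E_z\max_\xi|\hat F(z,\xi)|$ is large, then $m$ can be removed. Indeed, $\E_{z,y}w(z)e(\xi_m(z)y)F(z,y)$ is then large for some $\xi_m$ and some unimodular $w$. Shifting $y$ by $P_m(n)$ turns this average into the required form.
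\end{enumerate}

\begin{lemma}\label{lem:lower}
Let $\Lambda$ be an $S$-form of large modulus.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $S\ne\emptyset$, then $\max S$ can be removed.
\item There is a point $x$ with $f_0(x)\ne0$ at which all $\xi_i(x)$, $i\notin S$, are major.
\end{enumerate}
\end{lemma}

We use (b) in the following way. Let $\eta$ be large and let $C$ be a suitable constant. If at every point of a set some $\xi_i(x)$ fails to be $\delta^{-C}$-major, then this set contributes less than $\eta$ in modulus to the form. This follows by restricting $f_0$ to the set.

\begin{proof}
We induct on $\#S$. Part (b) follows by applying (a) until $S=\emptyset$ and then using \eqref{eq:weyl}. So it suffices to prove (a), assuming (b) for $S\setminus\{m\}$, where $m=\max S$.

Let $F_z=F(z,\cdot)$, with $F$ the dual function at $m$. By \ref{D1} and Proposition~\ref{prop:PET}, $\E_z\|F_z\|_{U^t}$ is large. We shall show, for $s\ge1$, that
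\begin{equation}\label{eq:lower}
\E_z\|F_z\|_{U^{s+2}}\text{ is large}\quad\Longrightarrow\quad\E_z\|F_z\|_{U^{s+1}}\text{ is large}.
\end{equation}
This suffices by \ref{D2}, since $\|g\|_{U^2}^4=\sum_\xi|\hat g(\xi)|^4\le\max_\xi|\hat g(\xi)|^2$ for $1$-bounded $g$.

\step1 By the last inequality and \eqref{eq:rec}, there are frequencies $\phi(z,h)\in\hat\G_m$, $h\in\G_m^s$, and a set $E$ of pairs $(z,h)$, of large density, on which $|\E_y\Delta_hF_z(y)e(\phi(z,h)y)|$ is large. For some $w$ with $|w|=\mathbf 1_E$, the average
\[
\E_{z,h,y}\,w(z,h)e(\phi(z,h)y)\Delta_hF_z(y)
\]
is therefore large. Only one factor of $\Delta_hF_z(y)$, namely $F_z(y+h_1+\dots+h_s)$, involves every $h_j$. Expand this factor by the definition of $F$, apply \eqref{eq:box} for fixed $z,y,n$, and shift $y$ by $P_m(n)$. We find that
\[
\E_{h^0,h^1}\E_{z,y,n}\,e\big(\psi\cdot(y+P_m(n))\big)\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}\Big[w(z,h^\omega)\Psi\Big(z,y+\sum_jh_j^{\omega_j},n\Big)\Big]
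\]
is large, where $\psi=\psi(z,h^0,h^1)=\sum_\omega(-1)^{|\omega|}\phi(z,h^\omega)$.

\step2 For fixed $h^0,h^1$, the inner average is an $(S\setminus\{m\})$-form with $\xi_m=\psi$. By (b), we may discard the $z$ for which $\psi$ is not major. The integrand vanishes unless $(z,h^0)\in E$. So, with large probability, $(z,h^0)\in E$ and $\psi$ is major.

There are at most $\delta^{-O(1)}$ major frequencies, so by the pigeonhole principle we can fix both $h^1$ and the value of $\psi$. Solving for the term $\omega=\bm0$, we get
\[
\phi(z,h)=\sum_{j\in[s]}\phi_j(z,h)
\]
on a subset of $E$ of large density, where $\phi_j$ is defined everywhere and does not depend on $h_j$.

\step3 It follows that the left side of the identity
\[
\E_{z,h}\Big|\E_y\Delta_hF_z(y)e\Big(y\sum_j\phi_j(z,h)\Big)\Big|^2
=\E_{z,b,y}\E_h\Delta_h\Delta_bF_z(y)\prod_je(b\phi_j(z,h))
\]
is large, where $b$ is uniform in $\G_m$. By \eqref{eq:box}, the right side is at most $\E_{z,b}\|\Delta_bF_z\|_{U^s}\le\E_z\|F_z\|_{U^{s+1}}^2$. This proves \eqref{eq:lower}.
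\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}}
\step1 We claim that if an $S$-form has large modulus and $m=\min S$, then $\E_z|\hat f_m(z,\xi)|$ is large for some major $\xi$. By Lemma~\ref{lem:lower}(a), we may assume that $S=\{m\}$. By Lemma~\ref{lem:lower}(b) and the pigeonhole principle, we may restrict $f_0$ to a set on which the $\xi_i$, $i\ne m$, are constant. Then
\[
\Lambda=\sum_{\xi\in\hat\G_m}\E_z\hat f_0(z,-\xi)\hat f_m(z,\xi)\ \E_{n\in[N]}e\Big(\xi P_m(n)+\sum_{i\ne m}\xi_iP_i(n)\Big).
\]
By the Cauchy--Schwarz inequality and Parseval's identity, the $\xi$ for which the exponential sum has modulus at most $|\Lambda|/2$ contribute at most $|\Lambda|/2$. The others are major by \eqref{eq:weyl}, so there are at most $\delta^{-O(1)}$ of them. The claim follows.

\step2 The hypothesis of the theorem provides a $[k]$-form of large modulus containing $f_1,\dots,f_k$. As long as $m=\min S<j$, apply \ref{D1}, Step~1, and \ref{D2} to remove $m$. This does not change $f_j$. When $\min S=j$, Step~1 gives the conclusion. \qed

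\section{A multilinear \texorpdfstring{$L^p$}{Lp}-improving inequality}

The linear estimate below is obtained from moments of exponential sums, as in \cite{HKLMY}. The opening translation and use of H\"older's inequality also appear, over the reals, in \cite{CLS}. The mixed-norm step is of Loomis--Whitney type.

\begin{lemma}\label{lem:improve}
There are $1<q_1,\dots,q_k<\infty$ with $\sum_i1/q_i>1$ such that, uniformly in $N$,
\[
\|A_N(\ff)\|_{L^1(X_N)}\lesssim\prod_{i\in[k]}\|f_i\|_{L^{q_i}(X_N)}.
\]
\end{lemma}

\begin{proof}
We may take $f_i\ge0$. For $i\ge2$ let $B_i=\E_{n\in[N]}T_1^{-P_1(n)}T_i^{P_i(n)}$. A translation and H\"older's inequality in $n$ give
\[
\|A_N(\ff)\|_1\le\E_xf_1(x)\prod_{i=2}^kg_i(x),\qquad g_i=\big(B_i(f_i^{k-1})\big)^{1/(k-1)}.
\]
By \eqref{eq:weyl}, the multiplier of $B_i$ on $\hat\G_1\times\hat\G_i$ has modulus at least $\eta$ at only $O(\eta^{-C})$ points. It is therefore bounded in $\ell^u$ for some $2<u<\infty$. By the Hausdorff--Young inequality, $B_i\colon L^a(\G_1\times\G_i)\to L^2(\G_1\times\G_i)$ is bounded, where $\frac1a=\frac12+\frac1u$.

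Take the norm of $g_i$ with exponent $2(k-1)$ in $x_1,x_i$, and then with exponent $a(k-1)$ in the other variables. The result is $O(\|f_i\|_{a(k-1)})$. The larger exponent is innermost, so by Minkowski's inequality the same bound holds when the variables are integrated in the order $x_1,\dots,x_k$, each with its own exponent.

Every variable carries the larger exponent in at least one $g_i$. H\"older's inequality, applied one variable at a time, gives
\[
\Big\|\prod_{i=2}^kg_i\Big\|_v\lesssim\prod_{i=2}^k\|f_i\|_{a(k-1)},\qquad
\frac1v=\frac{k-2}{a(k-1)}+\frac1{2(k-1)}<\frac1a .
\]
Take $q_1=v'$ and $q_i=a(k-1)$ for $i\ge2$. Then $\sum_i1/q_i=1-1/v+1/a>1$.
\end{proof}

\section{The multilinear Weyl inequality}

\begin{theorem}\label{thm:weyl}
For every H\"older tuple there are $c,C_2>0$ such that the following holds on every system. If $N\in\Z_+$, $j\in[k]$, $R\ge1$, and $R^{C_2}\le L\le N^{d_j}/R$, then
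\[
\big\|A_N\big(f_1,\dots,(\Id-\Pi^j_{R,L})f_j,\dots,f_k\big)\big\|_1\lesssim R^{-c}\prod_{i\in[k]}\|f_i\|_{p_i}.
\]
\end{theorem}

\begin{proof}
Denote the average on the left by $W(\ff)$. We may assume that $R$ exceeds a large constant. We take $C_2\ge d_k+4$, so that $N\ge R$, and large enough for the finitely many uses of Corollary~\ref{cor:IW} below.

\step1 Let the system be $X_N$ and let the $f_i$ be $1$-bounded. Put $D=2C_1$, $K=R^{1/(2D)}$, and $g=(\Id-\Pi^j_{R,L})f_j$. Split $g=g'+g''$, where $g'=g\mathbf 1_{|g|\le K}$. Corollary~\ref{cor:IW} gives $\|g\|_{D+2}^{D+2}\lesssim K$, so
\[
\|g''\|_1\le K^{-D-1}\|g\|_{D+2}^{D+2}\lesssim K^{-D}.
\]

Suppose that $\|A_N(f_1,\dots,g',\dots,f_k)\|_1\ge K^{-1}$. Theorem~\ref{thm:inv}, applied to $g'/K$ with $\delta=K^{-2}$, gives a $K^D$-major $\xi$ with $\E_z|\widehat{g'}(z,\xi)|\ge K^{1-D}$. This $\xi$ is within $K^DN^{-d_j}$ of one point of $\cR_{\le R}$, and at distance $\gtrsim R^{-2}$ from the others. By \eqref{eq:fejer}, the multiplier of $\Id-\Pi^j_{R,L}$ at $\xi$ is $O(K^D/R+R^6/L^2)=O(K^{-D})$. Thus
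\[
\E_z|\widehat{g'}(z,\xi)|\le\E_z|\hat g(z,\xi)|+\|g''\|_1\lesssim K^{-D},
\]
a contradiction. We conclude that $\|W(\ff)\|_1\lesssim K^{-1}\prod_i\|f_i\|_\infty$.

\step2 By Lemma~\ref{lem:improve} and Corollary~\ref{cor:IW}, $\|W(\ff)\|_1\lesssim R^\eps\prod_i\|f_i\|_{q_i}$. Since $\sum_i1/q_i>1$, interpolation with Step~1 proves the theorem on $X_N$ for one H\"older tuple $(p_i^0)$.

For every H\"older tuple, $W$ has norm $O(R^\eps)$ by H\"older's inequality and Corollary~\ref{cor:IW}. The vector $(1/p_i)$ is a convex combination, with positive weights, of $(1/p_i^0)$ and the reciprocals of another H\"older tuple. A second interpolation proves the theorem on $X_N$.

\step3 Let $X$ be any system, and write $T^m=T_1^{m_1}\cdots T_k^{m_k}$. Identify $X_N$ with the box $\prod_i[C_0N^{d_i}]$, and for $x\in X$ put $f_{i,x}(m)=f_i(T^mx)$ on this box. By the choice of $C_0$, we have $W(\ff_x)(m)=W(\ff)(T^mx)$ whenever each $m_i$ lies in the middle half of its range. Hence
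\[
\|W(\ff)\|_{L^1(X)}\lesssim\int_X\|W(\ff_x)\|_{L^1(X_N)}
\lesssim R^{-c}\int_X\prod_i\|f_{i,x}\|_{L^{p_i}(X_N)}
\le R^{-c}\prod_i\|f_i\|_{L^{p_i}(X)}.\qedhere
\]
\end{proof}

\section{The circle method: proof of the variational inequality}

We now prove Theorem~\ref{thm:shift}. Fix a H\"older tuple, $r>2$, and a finite $\lambda$-lacunary set $\D\subset\Z_+$, and normalize $\|f_i\|_{p_i}=1$.

We choose three constants in order. Let $a\in\Z_+$ be sufficiently large in terms of $k$ and of the constants in Corollary~\ref{cor:IW} and Theorem~\ref{thm:weyl}, for the tuples $(p_1,\dots,p_k)$ and $(k,\dots,k)$. Let $b=2ad_k$ and $\alpha=1/(10b)$.

\subsection{Minor arc estimates}
For integers $l,s\ge0$ put
\[
\Sigma_l=(\cR_{\le2^l})^k\setminus(\cR_{\le2^{l-1}})^k,\qquad
\D_{l,s}=\{N\in\D:2^l,2^s\le N^\alpha\}.
\]
For $\theta\in\Sigma_l$, the sequence $e(\theta\cdot\mathcal P(n))$ has a period of at most $2^{kl}$. Let $G(\theta)$ be its mean. For $N\in\D_{l,s}$ define
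\begin{align*}
A_N^s(\ff)&=A_N\big(\sigma^1_{2^{-s}N^{d_1}}f_1,\dots,\sigma^k_{2^{-s}N^{d_k}}f_k\big),\\
\cA_N^{l,s}(\ff)(x)&=\sum_{\theta\in\Sigma_l}G(\theta)e(\theta\cdot x)A_N^s(\chi^1_{-\theta_1}f_1,\dots,\chi^k_{-\theta_k}f_k)(x),
\end{align*}
and let both expressions be zero for $s=-1$.

\begin{proposition}\label{prop:minor}
For $N\in\D$ we have
\[
\Big\|A_N(\ff)-\sum_{l,s\ge0:\ N\in\D_{l,s}}\big(\cA_N^{l,s}-\cA_N^{l,s-1}\big)(\ff)\Big\|_1\lesssim N^{-c}.
\]
\end{proposition}

\begin{proof}
Let $R=2^u$ be the largest power of two not exceeding $N^\alpha$, and let $L_i=N^{d_i}/R$. The sum telescopes to $\sum_{l\le u}\cA_N^{l,u}(\ff)$. By Theorem~\ref{thm:weyl} and Corollary~\ref{cor:IW}, replacing each $f_i$ in turn by $\Pi^i_{R,L_i}f_i$ changes $A_N(\ff)$ by $O(R^{-c})$ in $\ell^1$. The resulting average is
\[
\sum_{\theta\in(\cR_{\le R})^k}e(\theta\cdot x)\,\E_{n\in[N]}e(\theta\cdot\mathcal P(n))v_{\theta,n}(x),\qquad
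v_{\theta,n}=\prod_iT_i^{P_i(n)}\sigma^i_{L_i}(\chi^i_{-\theta_i}f_i).
\]
We have $\|v_{\theta,n}\|_1\le1$, and $\|v_{\theta,n+1}-v_{\theta,n}\|_1\lesssim R/N$ by \eqref{eq:fejer}. The partial sums of $e(\theta\cdot\mathcal P(n))-G(\theta)$ are $O(R^k)$. Summation by parts therefore replaces $e(\theta\cdot\mathcal P(n))$ by $G(\theta)$, with total error $O(R^{3k+1}/N)$.
\end{proof}

\subsection{Major arc estimates}
Two estimates remain, one with decay in $l$ and one with decay in $s$.

\begin{proposition}\label{prop:arith}
$\|\V^r(\cA_N^{l,s}(\ff):N\in\D_{l,s})\|_1\lesssim2^{-cl}(s+1)^k$.
\end{proposition}

\begin{proposition}\label{prop:osc}
$\|\V^r((A_N^s-A_N^{s-1})(\ff):N\in\D_{0,s})\|_1\lesssim2^{-cs}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:shift} assuming Propositions~\ref{prop:arith} and~\ref{prop:osc}]
Since $\#\Sigma_l\le2^{2kl}$, the two propositions give
\[
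\big\|\V^r\big((\cA_N^{l,s}-\cA_N^{l,s-1})(\ff):N\in\D_{l,s}\big)\big\|_1\lesssim\min\{2^{-cl}(s+1)^k,\ 2^{2kl-cs}\}.
\]
This is summable over $l$ and $s$: use the first bound when $cs\le4kl$ and the second otherwise. Each $\D_{l,s}$ is a final segment of $\D$, so extending a sequence by zero to $\D$ changes $\V^r$ by a bounded factor. The errors in Proposition~\ref{prop:minor} are summable over $N\in\D$.
\end{proof}

\subsection{Basic \texorpdfstring{$r$}{r}-variational estimates}
The first lemma is a standard shifted square function estimate; compare \cite[Appendix~B]{KMT}.

\begin{lemma}\label{lem:shift}
Let $1<p<\infty$, $\rho>2$, $s\ge0$, and $i\in[k]$. For $N\in\D$ let $\Phi_N=T_i^{y_N}\sigma^i_{L_N}$, where $|y_N|\lesssim N^{d_i}$, $L_N\ge1$, and $2^{-s}\le L_N/N^{d_i}\le2^s$. Let $\Phi_N^0=\E_{m\in[N^{d_i}]}T_i^m$. Then, on $\Z^k$,
\[
\Big\|\Big(\sum_{N\in\D}|(\Phi_N-\Phi_N^0)f|^2\Big)^{1/2}\Big\|_p+\|\V^\rho(\Phi_Nf:N\in\D)\|_p\lesssim(s+1)\|f\|_p .
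\]
\end{lemma}

\begin{proof}
This is a statement on $\Z$. Write $d=d_i$. The kernel $\kappa_N$ of $\Phi_N-\Phi_N^0$ has sum zero and is supported in $|x|\lesssim2^sN^d$. It satisfies $\|\kappa_N\|_{\ell^1}\le2$ and $\|\kappa_N(\cdot-y)-\kappa_N\|_{\ell^1}\lesssim2^s|y|/N^d$. Hence
\begin{gather*}
|\hat\kappa_N(\xi)|\lesssim\min\{1,\ 2^sN^d\|\xi\|,\ 2^s(N^d\|\xi\|)^{-1}\},\\
\sum_{|x|>2|y|}|\kappa_N(x-y)-\kappa_N(x)|\lesssim\min\{1,\ 2^s|y|/N^d\}\,\mathbf 1_{|y|\le C2^sN^d}.
\end{gather*}
By lacunarity, both bounds sum over $N$ to $O(s+1)$. So \ref{CZ} applies to every sum $\sum_N\pm\kappa_N$, and Khinchine's inequality gives the square function bound. The variational bound follows from this and \ref{JKRW}.
\end{proof}

For $0<t\le1$ and $N\in\D_{0,s}$ put $\Phi^i_{N,t}=T_i^{P_i(\lceil tN\rceil)}\sigma^i_{2^{-s}N^{d_i}}$. Lemma~\ref{lem:shift} applies to these operators uniformly in $t$, and
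\begin{equation}\label{eq:t}
A_N^s(\ff)=\int_0^1\prod_{i\in[k]}\Phi^i_{N,t}f_i\,dt .
\end{equation}

The second lemma says that an operator with few terms acts on sequences of bounded variation with almost no loss in norm.

\begin{lemma}[Extension lemma]\label{lem:ext}
For every $\eps>0$ there is $\rho=\rho(k,r,\eps)>2$ with the following property. Let $\Omega$ be a finite measure space, let $K\ge1$, and let $Z$ be a set with at most $K$ elements. Let $B\colon\prod_iL^{p_i}(\Omega)\to\ell^1(Z)$ be a $k$-linear operator of norm at most $\beta$. Suppose that each $B(\FF)(x)$ is a sum of at most $K$ products $\psi_1(F_1)\cdots\psi_k(F_k)$, where the $\psi_i$ are linear functionals of norm at most $1$. Then, for all finite sequences $\FF_N=(F_{1,N},\dots,F_{k,N})$,
\[
\|\V^r(B(\FF_N))\|_{\ell^1(Z)}\lesssim(\beta K^\eps+K^{-1})\prod_{i\in[k]}\|\V^\rho(F_{i,N})\|_{p_i}.
\]
\end{lemma}

\begin{proof}
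Let $2<\rho\le\rho_0=(r+2)/2$, and normalize the norms on the right to be $1$.

\step1 We reduce to $K^{O(1)}$ times. At most $kK^2$ scalar sequences $\psi_i(F_{i,N})$ occur, and each has $\V^\rho$ norm at most $1$ by Minkowski's and H\"older's inequalities. Define $\tau$ by $\tau^{1-\rho_0/r}=K^{-3}$. Let $N_1$ be the first time, and let $N_{j+1}$ be the first time after $N_j$ at which one of these sequences differs by more than $\tau$ from its value at $N_j$. This selects
\[
J\le1+kK^2\tau^{-r}\lesssim K^{C(r)}
\]
times, where $C(r)$ does not depend on $\rho$.

Let $N^*$ be the last selected time not exceeding $N$. For each $x$, the sequence $B(\FF_N)(x)-B(\FF_{N^*})(x)$ has supremum $O(K\tau)$ and $\V^{\rho_0}$ norm $O(K)$. By \eqref{eq:V}, its $\V^r$ norm is $O(K^{-2})$, which sums over $x\in Z$ to $O(K^{-1})$. So only the selected times need to be considered.

\step2 Relabel these times as $1,\dots,J$, repeating the last one so that $J$ is a power of two, and put $\FF_0=0$. For $I=(u,v]$ write $F_{i,I}=F_{i,v}-F_{i,u}$. Then
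\[
B(\FF_v)-B(\FF_u)=\sum_{i\in[k]}B(F_{1,(0,u]},\dots,F_{i-1,(0,u]},F_{i,(u,v]},F_{i+1,(0,v]},\dots,F_{k,(0,v]}).
\]
Splitting each interval into dyadic ones expresses this as a sum of $O(\log^k2J)$ terms $B(F_{1,I_1},\dots,F_{k,I_k})$. Their boxes $I_1\times\dots\times I_k$ partition $(0,v]^k\setminus(0,u]^k$, so disjoint intervals $(u,v]$ use different boxes. The Cauchy--Schwarz inequality gives
\[
\V^2(B(\FF_j):j\in[J])\lesssim(\log2J)^{k/2}\Big(\sum_{I_1,\dots,I_k}|B(F_{1,I_1},\dots,F_{k,I_k})|^2\Big)^{1/2},
\]
where the $I_i$ run over the dyadic subintervals of $(0,J]$.

Apply Khinchine's inequality with an independent family of signs for each input. It bounds the $\ell^1(Z)$ norm of the last square function by a constant times
\[
\beta\prod_i\Big\|\Big(\sum_I|F_{i,I}|^2\Big)^{1/2}\Big\|_{p_i}\lesssim\beta\big((\log2J)^{1/2}J^{1/2-1/\rho}\big)^k .
\]
Here we used H\"older's inequality on the intervals of each fixed length. Since $J\lesssim K^{C(r)}$, the total is $O(\beta K^\eps)$ when $\rho$ is close enough to $2$.
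\end{proof}

\subsection{Decay in the denominators: proof of Proposition~\ref{prop:arith}}
Put $R=2^l$ and $M=R^b$, let $Y$ be as in Section~\ref{sec:IW}, and abbreviate $\Gamma^i_{\theta,M}$ to $\Gamma^i_\theta$. For $F_i\in L^{p_i}(\Z^k\times Y)$ define
\[
B(\FF)=\sum_{\theta\in\Sigma_l}G(\theta)\prod_{i\in[k]}\Gamma^i_{\theta_i}F_i .
\]

\step1 We show that $\|B(\FF)\|_1\lesssim R^{-c}$ when all $\|F_i\|_{p_i}=1$. This is trivial for $l=0$, so let $l\ge1$. The functions $\Gamma^i_\theta F_i$ are approximate eigenfunctions:
\begin{equation}\label{eq:eigen}
\|T_i^m\Gamma^i_\theta F_i-e(m\theta)\Gamma^i_\theta F_i\|_{p_i}\le2|m|/M .
\end{equation}
Let $g_i$ and $g_i'$ be the sums of $\Gamma^i_\theta F_i$ over $\theta\in\cR_{\le R}$ and $\theta\in\cR_{\le R/2}$, respectively. Their norms are $O(R^\eps)$ by Corollary~\ref{cor:IW}.

Put $N_0=R^a$. For $\theta\in\Sigma_l$ we have $\E_{n\in[N_0]}e(\theta\cdot\mathcal P(n))=G(\theta)+O(R^k/N_0)$. Together with \eqref{eq:eigen}, this gives
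\[
\big\|B(\FF)-\big(A_{N_0}(\mathbf g)-A_{N_0}(\mathbf g')\big)\big\|_1\lesssim R^{2k}(R^k/N_0+N_0^{d_k}/M)\lesssim R^{-1}.
\]
The difference $A_{N_0}(\mathbf g)-A_{N_0}(\mathbf g')$ is a sum of $k$ averages, of which the $j$-th has $g_j-g_j'$ as its $j$-th input. The fractions occurring in $g_j-g_j'$ are at distance at least $R^{-2}$ from $\cR_{\le R/2}$. With $L=N_0/R$, the bounds \eqref{eq:fejer} and \eqref{eq:eigen} give
\[
\|\Pi^j_{R/2,L}(g_j-g_j')\|_{p_j}\lesssim R^4(R^4/L^2+L/M)\lesssim R^{-1}.
\]
Theorem~\ref{thm:weyl} now bounds each of the $k$ averages by $O(R^{-c})$.

\step2 Partition $\Z^k$ into cubes $Z$ of side $M$. On $Z$, the function $B(\FF)$ depends only on the values of the $F_i$ on $\Omega=3Z\times Y$, where $3Z$ is the concentric cube of side $3M$. Lemma~\ref{lem:ext} applies with $K=M^k=R^{bk}$ and $\beta\lesssim R^{-c}$. Choose its $\eps$ so that $K^\eps\le R^{c/2}$, and sum over the cubes using H\"older's inequality. For some $\rho>2$ independent of $l$ and $s$, we obtain
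\begin{equation}\label{eq:Bvar}
\|\V^r(B(\FF_N))\|_{\ell^1(\Z^k)}\lesssim R^{-c/2}\prod_i\|\V^\rho(F_{i,N})\|_{L^{p_i}(\Z^k\times Y)}.
\end{equation}

\step3 Take $F_i=U^i_{R,M}f_i$, whose norm is $O(R^\eps)$, and let $\Phi^i_{N,t}$ act on it in the variable $x$. Orthogonality of the characters of $Y$ gives
\[
\Gamma^i_\theta\Phi^i_{N,t}F_i=\chi^i_\theta\,\Phi^i_{N,t}\sigma^i_M(\chi^i_{-\theta}f_i),\qquad\theta\in\cR_{\le R}.
\]
By \eqref{eq:fejer}, deleting $\sigma^i_M$ changes the right side by $O(2^sM/N)$ in $\ell^{p_i}$. In view of \eqref{eq:t}, for $N\in\D_{l,s}$ we have
\[
\Big\|\cA_N^{l,s}(\ff)-\int_0^1B(\Phi^1_{N,t}F_1,\dots,\Phi^k_{N,t}F_k)\,dt\Big\|_1\lesssim R^{2k}2^sM/N\le N^{-1/2}.
\]
These errors sum over $N\in\D_{l,s}$ to $O(R^{-1})$. For each $t$, inequality \eqref{eq:Bvar} and Lemma~\ref{lem:shift} bound the $\ell^1$ norm of the $r$-variation of the integrand by $O(R^{\eps-c/2}(s+1)^k)$. Integrating in $t$ completes the proof. \qed

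\subsection{Decay in the frequency: proof of Proposition~\ref{prop:osc}}
\step1 By \eqref{eq:t}, \eqref{eq:V}, and Lemma~\ref{lem:shift}, we have
\[
\|\V^\rho(A_N^s(\ff):N\in\D_{0,s})\|_1\lesssim(s+1)^k
\]
for every $\rho>2$ and every H\"older tuple. This settles $s=0$. For $s\ge1$, by the second inequality in \eqref{eq:V}, it suffices to prove
\begin{equation}\label{eq:max}
\Big\|\sup_{N\in\D_{0,s}}|(A_N^s-A_N^{s-1})(\ff)|\Big\|_1\lesssim2^{-cs}.
\end{equation}
Linearize the supremum and interpolate with the preceding bound, as in Step~2 of the proof of Theorem~\ref{thm:weyl}. This reduces \eqref{eq:max} to the case $p_1=\dots=p_k=k$.

The difference in \eqref{eq:max} is a sum over $j\in[k]$ of averages $A_N(g_{1,N},\dots,g_{k,N})$. Here, with $L_i=2^{-s}N^{d_i}$, we have $g_{j,N}=(\sigma^j_{L_j}-\sigma^j_{2L_j})f_j$, and each other $g_{i,N}$ is $\sigma^i_{L_i}f_i$ or $\sigma^i_{2L_i}f_i$. Fix $j$.

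\step2 Put $R=2^{s/5}$ and $L=N^{d_j}/R$, and define
\begin{alignat*}{2}
v_{j,N}&=0,&\qquad u_{j,N}&=(\Id-\Pi^j_{R,L})g_{j,N},\\
v_{i,N}&=\sigma^i_{2^sN^{d_i}}f_i,&\qquad u_{i,N}&=g_{i,N}-v_{i,N}\qquad(i\ne j).
\end{alignat*}
Let $\mathcal M_i$ be the Hardy--Littlewood maximal operator in the $i$-th variable. We claim that, pointwise and for all $n\in[N]$,
\begin{equation}\label{eq:split}
T_i^{P_i(n)}g_{i,N}=T_i^{P_i(n)}u_{i,N}+v_{i,N}+O(R^{-1}\mathcal M_if_i).
\end{equation}
For $i\ne j$ this follows from the first bound in \eqref{eq:fejer}. For $i=j$, let $\kappa=\varphi_{L_j}-\varphi_{2L_j}$. The kernel of $\Pi^j_{R,L}(\sigma^j_{L_j}-\sigma^j_{2L_j})$ is supported in $|m|\lesssim N^{d_j}$, and by \eqref{eq:fejer} it equals
\[
\sum_{\theta\in\cR_{\le R}}\big(e(-\theta m)\varphi_L(m)\hat\kappa(\theta)+O(L_j/L^2)\big).
\]
We have $L_j/L=R^{-4}$ and $\hat\kappa(0)=0$, while $|\hat\kappa(\theta)|\lesssim R^2/L_j^2\le R^{-4}$ for the other $\theta$. So the kernel is $O(R^{-2}/L)=O(R^{-1}N^{-d_j})$, which proves \eqref{eq:split}.

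Write $n=\lceil tN\rceil$ as in \eqref{eq:t}. By Lemma~\ref{lem:shift}, the supremum over $N$ of the modulus of the left side of \eqref{eq:split} has $\ell^k$ norm $O(s+1)$. Hence the error terms contribute $O(R^{-1}(s+1)^k)$ to \eqref{eq:max}.

\step3 Expand the product of the main terms, and linearize the supremum using disjoint sets $E_N\subseteq\Z^k$. It remains to bound, for each $S\subseteq[k]$ containing $j$,
\[
\sum_{N\in\D_{0,s}}\Big\|\prod_{i\notin S}(\mathbf 1_{E_N}v_{i,N})\ \E_{n\in[N]}\prod_{i\in S}T_i^{P_i(n)}u_{i,N}\Big\|_1 .
\]
The function inside the norm is an average $A_N$ for the system in which $T_i$ is replaced by the identity for $i\notin S$. By Theorem~\ref{thm:weyl}, the sum is at most a constant times
\[
R^{-c}\sum_{N\in\D_{0,s}}\|g_{j,N}\|_k\prod_{i\in S\setminus\{j\}}\|u_{i,N}\|_k\prod_{i\notin S}\|\mathbf 1_{E_N}v_{i,N}\|_k .
\]

As a sequence in $N$, each of the $k$ factors has $\ell^k$ norm $O(s+1)$. For $i\in S$, this follows from the square function bound in Lemma~\ref{lem:shift} and $k\ge2$, since the function in question is a difference of two Fej\'er means. For $i\notin S$, it follows from $|v_{i,N}|\lesssim\mathcal M_if_i$ and the disjointness of the $E_N$. By H\"older's inequality the sum is $O(R^{-c}(s+1)^k)$. This proves \eqref{eq:max}, and completes the proofs of Proposition~\ref{prop:osc} and Theorem~\ref{thm:main}. \qed

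\end{document}
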